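\documentclass[aps,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\tO}{\tilde O}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symmetry-breaking thresholds and a map of ghost states\\
for trapped $\PT$-symmetric dark solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation with a weak parabolic trap of strength $\Omega$ and a localized, odd gain/loss profile of amplitude $\eps\le\Omega\ln(1/\Omega)$. For every soliton number $n$, we prove that the dark soliton states and their ghosts (solutions with complex chemical potential) correspond one to one to the equilibria of an explicit particle chain, up to a controlled correction of its forces. Two results follow. First, for odd $n$ the symmetric state acquires a real unstable eigenvalue at $\eps\sim\Omega\sqrt{n/2K}$, where $K$ is an explicit integral of the profile. For even $n$ the same mode stays at the frequency $\Omega/\sqrt2$. Second, we determine all ghost branches of this family, under a shape condition that we verify for the standard Gaussian profile. Besides a supercritical pitchfork for odd $n$, there is a cascade of saddle-node bifurcations of ghosts at $\eps$ of order $\Omega\sqrt{\ln(1/\Omega)}$, detached from the true stationary state. Past the last bifurcation there are exactly $2n$ ghosts, $n$ growing and $n$ decaying.
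\end{abstract}

\maketitle

\section{Introduction.}

Hamiltonians that are invariant under combined parity and time reversal can have real spectra without being Hermitian~\cite{bender}. For a Schr\"odinger operator, this $\PT$ symmetry asks for an even real potential and for gain and loss that mirror each other. Optics has provided a natural setting for such potentials, both in theory~\cite{muss} and in experiment~\cite{rueter}, and a large literature on $\PT$-symmetric solitary waves has followed~\cite{review}.

For a defocusing nonlinearity and a parabolic trap, the basic picture is due to Achilleos, Kevrekidis, Frantzeskakis and Carretero-Gonz\'alez~\cite{short,long}. They found numerically that states with an odd number of dark solitons become unstable at weak gain/loss, and they estimated the threshold by adiabatic perturbation theory with a fitted effective potential. They associated the instability with a pitchfork whose daughters have a complex chemical potential, called these daughters ghosts, and asked for a detailed map of them. They also observed that the branches annihilate in pairs at much stronger gain/loss, a regime that we do not consider.

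Ghost branches have been studied in detail in dimers and double wells~\cite{graefe,cartarius,rodrigues}, where the bifurcation and the change of stability need not coincide exactly~\cite{haag}. Yang~\cite{yang} argued that true stationary states generically do not break the symmetry. Rigorous work on the continuum problem includes small-amplitude states~\cite{dohnal} and partial results on the Thomas-Fermi ground state~\cite{gpPT}. Untrapped flows over $\PT$-symmetric defects were examined in Refs.~\cite{zbk,csh}. Without gain and loss, trapped dark solitons are known to behave as a chain of repelling particles~\cite{busch,theo,coles}, and Pelinovsky~\cite{pel} constructed such states by a Lyapunov-Schmidt reduction about a product ansatz, which is also our starting point. We know of no proof of the symmetry-breaking instability or of the ghost pitchfork in the trap, and of no count of the ghosts.

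Our results are organized as follows.
\begin{itemize}
\item In Sec.~\ref{model} we introduce the model and state three theorems, valid for every soliton number and for a class of gain/loss profiles.
\item In Secs.~\ref{cloud} and~\ref{solitons} we reduce the stationary problem to a particle chain, with the force due to gain and loss in closed form. A ghost drives a current through the whole cloud, including its edge, and we control this current first.
\item In Sec.~\ref{bdg} we prove that the odd states become unstable, at a threshold that grows like $\sqrt n$.
\item In Sec.~\ref{ghosts} we map the ghosts. For $n\ge2$, all of them except one pair for odd $n$ arise from saddle-node bifurcations rather than from a pitchfork. Section~\ref{concl} lists what remains open.
\end{itemize}

\section{The model and its effective potential}\label{model}

We consider
\begin{equation}
i\partial_tu=-\tfrac12\partial_x^2u+|u|^2u+[V(x)+i\eps W(x)]u,\qquad V=\tfrac12\Omega^2x^2 .
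\label{nls}
\end{equation}
The profile $W\not\equiv0$ is real, continuous and odd, with $xW(x)\ge0$ and $|W(x)|\le Ce^{-\nu|x|}$ for some $\nu>0$. A standing wave has a real chemical potential $\mu>0$. A ghost solves the same stationary equation with $\mu+i\gamma$, $\gamma\neq0$. It does not solve Eq.~(\ref{nls}), and we call it growing or decaying according to the sign of $\gamma$.

We rescale so that $\mu=1$. This divides $\Omega$ and $\eps$ by $\mu$, and turns the profile $xe^{-x^2/2}$ of Ref.~\cite{long} into
\begin{equation}
W(x)=\mu^{-1/2}xe^{-x^2/2\mu}.
\label{gauss}
\end{equation}
The stationary problem for decaying $u$ becomes
\begin{equation}
-\tfrac12u''+(|u|^2+V-1)u+i(\eps W-\gamma)u=0 .
\label{stat}
\end{equation}

Throughout, $n\ge1$ is fixed, $\Omega$ is sufficiently small depending on $n$ and $W$, and
\[
\ell=\ln(1/\Omega),\qquad L=\ell^2,\qquad \kappa=\eps/\Omega\in[0,\ell],\qquad m=(n+1)/2 .
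\]
We write $\tO(Y)$ for a quantity bounded by $C\ell^CY$, and $O(\Omega^\infty)$ for one that is smaller than every power of $\Omega$. The positive constants $c,C,\delta$ depend only on $n$ and $W$, and may change from line to line.

For soliton positions $\ba=(a_1,\dots,a_n)$ put
\[
d_k=a_{k+1}-a_k,\qquad T_k=\tanh(x-a_k),\qquad s_k=\sech^2(x-a_k),\qquad S=\prod_kT_k .
\]
We call $\ba$ \emph{admissible} if $|a_k|\le L/2$ and $d_k\ge\ell-2\ln\ell$. Let $\eta>0$ be the ground state of Eq.~(\ref{stat}) for $\eps=\gamma=0$. An \emph{$n$-soliton state} is a decaying solution of Eq.~(\ref{stat}), with any real $\gamma$, such that for some admissible $\ba$ and up to a constant phase
\begin{equation}
|u/\eta-S|\le\Omega^{1/2}\quad(|x|\le L),\qquad \bigl||u|/\eta-1\bigr|\le\Omega^{1/2}\quad(|x|\ge L).
\label{class}
\end{equation}
States that differ by a constant phase are identified.

With $\W(x)=\int_{-\infty}^xW$, define
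\begin{equation}
G(a)=\tfrac12\int\W^2\sech^2(x-a)\,dx,\qquad g=-G',\qquad \sigma(a)=\int W\sech^2(x-a)\,dx .
\end{equation}
These functions are analytic near the real axis and decay exponentially, together with their derivatives. Both $g$ and $\sigma$ are odd and are positive for $a>0$, and
\begin{equation}
K:=g'(0)=-2\int W\W\tanh x\,\sech^2x\,dx>0 .
\label{K}
\end{equation}
The effective potential is
\begin{equation}
\U=\U_0+\kappa^2\sum_{k=1}^nG(a_k),\qquad \U_0=\frac14\sum_{k=1}^na_k^2+\frac12\sum_{k=1}^{n-1}t_k,\qquad t_k=\frac{8}{\Omega^2}e^{-2d_k}.
\label{U}
\end{equation}
The Hessian of $\U_0$ is at least $1/2$ everywhere. Let $\ba^0$ be the minimizer of $\U_0$ and $\mathbf H_0$ the Hessian there.

\begin{theorem}\label{T1}
The $n$-soliton states correspond one to one to the admissible zeros of an analytic vector field $\mathbf F(\ba,\kappa)=\nabla\U+O(\Omega^\delta)$. The error bound also holds for derivatives of any fixed order in $\ba$ and $\kappa$. Exactly one of these states is $\PT$-symmetric, and it has $\gamma=0$.
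\end{theorem}

For even $n$ put $h(\kappa)=1/2$. For odd $n$ let $h(\kappa)$ be the lowest eigenvalue of $\mathbf H_0-K\kappa^2\mathbf e_m\mathbf e_m^T$, where $\mathbf e_m$ is the unit vector of the central soliton.

\begin{theorem}\label{T2}
Linearize Eq.~(\ref{nls}) about the $\PT$-symmetric $n$-soliton state, with perturbations proportional to $e^{\lambda t}$. The eigenvalues in the window $|{\rm Im}\,\lambda|\le0.9\,\Omega$, $|{\rm Re}\,\lambda|\le\ell^2\Omega$ are $0$ and one pair $\pm\lambda_n$. The number $\lambda_n^2$ is real, and
\begin{equation}
\lambda_n^2=-\Omega^2\left[h(\kappa)+O(\Omega^\delta)\right].
\label{lam}
\end{equation}
For odd $n$, the function $h$ is strictly decreasing, equals $\frac12-K\kappa^2/n+O(1/\ell)$ for bounded $\kappa$, and vanishes at
\begin{equation}
\kappa_n=\sqrt{\frac{n}{2K}}\,\bigl[1+O(1/\ell)\bigr].
\label{kn}
\end{equation}
The $O(1/\ell)$ terms are absent for $n=1$. The pair is imaginary for $\kappa\le\kappa_n-C\Omega^\delta$. It is real and nonzero, so that the state is linearly unstable, for $\kappa\ge\kappa_n+C\Omega^\delta$.
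\end{theorem}

The count of ghosts depends on the shape of $g$. We use the following condition.
\begin{itemize}
\item[(H)] $g'''(0)<0$, and $(g/a)'<0$ for $a>0$. The function $g$ has a single critical point $a_*$ on $a>0$, with $g''(a_*)<0$. Finally, $\limsup_{a\to\infty}g'/g<0$.
\end{itemize}

\begin{theorem}\label{T3}
Assume {\rm(H)}, which holds for the profile~(\ref{gauss}) for every $\mu>0$. Every $n$-soliton state other than the $\PT$-symmetric one is a ghost. It has exactly one soliton with $|a_j|\le\sqrt\ell$, and
\begin{equation}
\gamma=-\frac{3}{4\sqrt2}\,\eps\,\Omega\,\sigma(a_j)\,[1+o(1)] .
\label{gam}
\end{equation}
The ghosts form the following branches, and no others.
\begin{itemize}
\item[(i)] For odd $n$, a supercritical pitchfork of the symmetric state occurs at $\kappa=\kappa_n+O(\Omega^\delta)$. It gives two ghosts for every larger $\kappa$.
\item[(ii)] For each integer $1\le j<m$, a nondegenerate saddle-node bifurcation and its mirror image occur at
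\begin{equation}
\kappa^2=\frac{n(n+1-2j)}{4g(a_*)}\,\ell+O(\ln\ell).
\label{fold}
\end{equation}
Together they give four ghosts for every larger $\kappa$.
\end{itemize}
From the last of these bifurcations up to $\kappa=\ell$ there are exactly $2n$ ghosts, $n$ growing and $n$ decaying.
\end{theorem}

For the profile~(\ref{gauss}), Eq.~(\ref{K}) reads
\[
K=2\int xe^{-x^2/\mu}\tanh x\,\sech^2x\,dx ,
\]
which increases from $0$ to $2$ with $\mu$. At $\mu=3$ the integral is $K\simeq1.12$, so that $\kappa_1\simeq0.67$. The fitted potential of Ref.~\cite{long} gave $1.14$ and $0.66$. For $W=\sech^2x\tanh x$ and $\mu=1$ one finds $K=16/105$.

One convention will be used in all the proofs. Each complex equation is a pair of equations with real coefficients for a real and an imaginary part. We allow both parts, and the parameters, to take complex values. Estimates that hold on a complex neighborhood of radius $\ell^{-N}$ can then be differentiated by Cauchy's inequality, at the cost of powers of $\ell$.

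\section{Ground state and the outer cloud}\label{cloud}

\subsection{Ground state}

The ground state $\eta$ is even, decreasing in $|x|$ and at most $1$. Moreover, $\eta-\sqrt{(1-V)_+}\to0$ uniformly as $\Omega\to0$ (Theorem~1 of Ref.~\cite{gp}). Put
\[
\rho=\eta^2,\qquad\chi=-\eta'/\eta,\qquad X=1+\Omega x,\qquad (\I F)(x)=\frac1{\rho(x)}\int_x^\infty\rho F\,dy .
\]
Where $V\le0.9$, the difference $\eta-\sqrt{1-V}$ solves an equation with the operator $-\frac12\partial_x^2+\eta(\eta+\sqrt{1-V})$ and a source $O(\Omega^2)$. The maximum principle, applied to this equation and to its derivative, gives
\begin{equation}
\rho=1-V+O(\Omega^2),\qquad\rho'=-\Omega^2x+O(\Omega^3)\qquad(|x|\le1/\Omega).
\label{rho}
\end{equation}
For $x\ge2/\Omega$ we have $\eta''\ge V\eta$, so $\eta(y)\le\eta(x)e^{-\Omega x(y-x)/\sqrt2}$ for $y\ge x$. Hence
\begin{equation}
\I1\le\frac C\Omega\quad(x\ge0),\qquad\I1\le\frac CX\quad(x\ge2/\Omega),\qquad(\I1)(L)=\frac{2\sqrt2+o(1)}{3\Omega}.
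\label{I1}
\end{equation}
Also $0\le\chi\le X$ for $x\ge0$, since otherwise $\chi'\ge\chi^2-\Omega^2x^2$ would force $\chi$ to blow up.

With $u=\eta w$, Eq.~(\ref{stat}) becomes
\begin{equation}
\F(w):=-\tfrac12w''+\chi w'+\rho(|w|^2-1)w+i(\eps W-\gamma)w=0 .
\label{F}
\end{equation}
We split the line into the core $|x|\le L$ and the two halves of the outer cloud. On $x>L$ we use
\[
\M_0=-\tfrac12\partial_x^2+\chi\partial_x,\qquad\M=\M_0+2\rho .
\]
With a Dirichlet condition at $L$, these operators are self-adjoint in $L^2(\rho\,dx)$, with inner product $\langle\cdot,\cdot\rangle_\rho$. Their inverses are compact and preserve positivity. Direct computation gives
\begin{equation}
\M1=2\rho,\qquad\M_0x=\chi,\qquad\M\chi=\Omega^2x .
\label{kohn}
\end{equation}
The last two identities express the dipole (Kohn) mode of the trap. They supply all the barriers that we need at the edge of the cloud.

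Since $\M(1+\chi/\Omega)=2\rho+\Omega x\ge cX$, comparison yields
\begin{equation}
\|\M^{-1}(\rho F)\|_\infty\le\tfrac12\|F\|_\infty,\qquad\M^{-1}X\le C(1+\chi/\Omega),\qquad\|\M^{-1}X^{-2}\|_\infty\le C/\Omega .
\label{barrier}
\end{equation}
For the third bound, let $\varphi=\M^{-1}X^{-2}\ge0$. The second bound gives $\varphi\le C/\Omega$ for $x\le2/\Omega$. Beyond that point $\varphi'=2\I[X^{-2}-2\rho\varphi]\le CX^{-3}$, whose integral is at most $C/\Omega$.

Let $E$ be the bounded solution of $\M E=0$ with $E(L)=1$. It is positive and decreasing. Comparison with exponentials, using Eq.~(\ref{rho}), gives
\[
E\le e^{-(x-L)}+O(\Omega^\infty),\qquad E'(L)=-2+\tO(\Omega^2).
\]
If $\varphi(L)=0$, Green's formula reads
\begin{equation}
\tfrac12\rho(L)\varphi'(L)=\langle\M\varphi,E\rangle_\rho .
\label{green}
\end{equation}

\subsection{Stationary flow in the cloud}

On $x\ge L$ write $w=(1+f)e^{i\vartheta}$ and $v=\vartheta'$. As in Ref.~\cite{gpPT}, we integrate the current from infinity, which turns Eq.~(\ref{F}) into
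\begin{equation}
f=f_0E-\M^{-1}\!\left[\rho(3f^2+f^3)+\tfrac12v^2(1+f)\right],\qquad v=\frac{2\,\I[(\gamma-\eps W)(1+f)^2]}{(1+f)^2},
\label{outer}
\end{equation}
where $f_0=f(L)$. We replace $\gamma$ by the outflow parameter $\Gamma=2\gamma\,(\I1)(L)$, so that $\gamma=O(\Omega|\Gamma|)$.

\begin{lemma}\label{L1}
Let $|f_0|\le\Omega^{1/3}$, $|\Gamma|\le\Omega^{2/3}$, $|\kappa|\le2\ell$, and put $Y=|f_0|+(|\Gamma|+\Omega)^2/\Omega$. Equation~(\ref{outer}) has a unique solution with $\|f\|_\infty\le\Omega^{1/4}$. It is analytic in $(f_0,\Gamma,\kappa)$, and
\[
\|f\|_\infty\le CY,\qquad f'(L)=-2f_0+O(Y^2),\qquad v(L)=\Gamma+O\bigl(Y(|\Gamma|+\Omega)\bigr).
\]
\end{lemma}

\emph{Proof.} Since $\rho$ decreases, $\I|W|\le Ce^{-\nu x}$, which is $O(\Omega^\infty)/X$ for $x\ge L$. By Eq.~(\ref{I1}), $|v|\le C(|\Gamma|+\Omega)/X$. By Eq.~(\ref{barrier}), the right side of the equation for $f$ is bounded by $CY+C\|f\|_\infty^2$, and its Lipschitz constant is $O(\Omega^{1/4})$. The contraction principle applies. The formula for $f'(L)$ follows from Eq.~(\ref{green}), and that for $v(L)$ from Eq.~(\ref{outer}). $\square$

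The left half of the cloud is obtained by the reflection $x\to-x$, $\eps\to-\eps$.

\subsection{Linear response of the cloud}

Put $\lambda=\Omega z$, and let $z$ lie in the window $|{\rm Im}\,z|\le0.9$, $|{\rm Re}\,z|\le\ell^2$. Small oscillations $w=1+(\alpha+i\beta)e^{\lambda t}$ of the conservative cloud satisfy
\begin{equation}
\M_0\beta=\lambda\alpha,\qquad\M\alpha=-\lambda\beta\qquad(x>L).
\label{sound}
\end{equation}

\begin{lemma}\label{L2}
For given boundary values $\alpha_0,\beta_0$ at $L$, Eq.~(\ref{sound}) has a unique solution in $L^2(\rho\,dx)$. It is analytic in $z$, and
\[
\alpha'(L)=-2\alpha_0+\tO(\Omega)\alpha_0+\tO(\Omega)\beta_0,\qquad\beta'(L)=-\Omega z^2M(z)\beta_0+\tO(\Omega)\alpha_0 .
\]
Here $M$ is even, analytic and real for real $z$, and both $M$ and $1/M$ are $\tO(1)$. Adding to Eq.~(\ref{sound}) a multiplication operator of norm $O(\Omega^\infty)$ changes the coefficients in these relations by $O(\Omega^\infty)$.
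\end{lemma}

\emph{Proof.} Let $\mathcal K=\M^{-1/2}\M_0^{-1}\M^{-1/2}\ge0$. Its top eigenvalue $\tau$ is also an eigenvalue of $\M_0^{-1}\M^{-1}$, say with eigenfunction $\varphi$. By Eq.~(\ref{kohn}), $\M_0^{-1}\chi\le x$ and $\M^{-1}x\le\chi/\Omega^2$. Therefore
\[
\tau\langle|\varphi|,\chi\rangle_\rho\le\langle|\varphi|,\M^{-1}\M_0^{-1}\chi\rangle_\rho\le\Omega^{-2}\langle|\varphi|,\chi\rangle_\rho .
\]
Thus $\mathcal K\le\Omega^{-2}$, and $1+\lambda^2\mathcal K$ has real part at least $0.19$ and norm $\tO(1)$.

Put $\zeta=\M_0^{-1}E$. Since $\zeta'=2\I E$, we have $0\le\zeta\le CX$. Eliminating $\beta$, we find $\alpha=\alpha_0E+\tilde\alpha$ with
\[
\M^{1/2}\tilde\alpha=-\lambda(1+\lambda^2\mathcal K)^{-1}\M^{-1/2}(\beta_0+\lambda\alpha_0\zeta).
\]
Define $[\varphi_1,\varphi_2]=\langle(1+\lambda^2\mathcal K)^{-1}\M^{-1/2}\varphi_1,\M^{-1/2}\varphi_2\rangle_\rho$. If $|\varphi|\le X$, Eq.~(\ref{barrier}) gives
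\[
\|\M^{-1/2}\varphi\|_\rho^2\le C\int\rho X(1+\chi/\Omega)\,dx\le C/\Omega ,
\]
because $\rho\chi=-\rho'/2$. So every bracket formed from $1$ and $\zeta$ is $O(1/\Omega)$. Integrating the equation for $\beta$, and using Eq.~(\ref{green}) for $\tilde\alpha$, we obtain
\begin{align*}
\tfrac12\rho(L)\beta'(L)&=\lambda\alpha_0\langle E,1\rangle_\rho-\lambda^2[\beta_0+\lambda\alpha_0\zeta,1],\\
\tfrac12\rho(L)\tilde\alpha'(L)&=-\lambda\langle\beta_0+\lambda\alpha_0\zeta,E\rangle_\rho+\lambda^3[\beta_0+\lambda\alpha_0\zeta,\zeta].
\end{align*}
These are the stated relations, with $M=2\Omega[1,1]/\rho(L)$.

A cutoff function of the interval $[L,1/\Omega]$, used as a trial function, gives $\|\M^{-1/2}1\|_\rho^2\ge c/\Omega$. The spectral theorem then gives ${\rm Re}\,M\ge c\ell^{-8}$.

Finally, $\I1\le C/\Omega$ implies Hardy's inequality $\M\ge\M_0\ge c\Omega^2$. The same elimination therefore solves the inhomogeneous problem with a bound that is a power of $1/\Omega$. A Neumann series proves the last claim. $\square$

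\section{Single and multiple dark soliton states}\label{solitons}

\subsection{Construction in the core}

From now on $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $[-L,L]$, and $\partial_k=\partial/\partial a_k$. The constructions below are valid within unit distance of the admissible set. Put $S_k=\prod_{l\ne k}T_l$, so that $\partial_kS=-s_kS_k$, and let
\[
A_+=-\tfrac12\partial_x^2+3S^2-1,\qquad A_-=-\tfrac12\partial_x^2+S^2-1,\qquad R=A_-S .
\]
For $k\ne l$, both $s_ks_l$ and $s_l[T_k-\sgn(l-k)]$ are $O(e^{-2|a_k-a_l|})=\tO(\Omega^2)$. Expanding the products gives
\begin{equation}
R=\sum_{k<l}s_ks_l\Bigl(S-\frac{S}{T_kT_l}\Bigr)+\tO(\Omega^4)=\tO(\Omega^2).
\label{R}
\end{equation}
In the same way, up to errors $\tO(\Omega^2)$,
\begin{equation}
\begin{gathered}
S^2=1-\sum_ks_k,\qquad A_+\partial_kS=0,\qquad A_-S_k=\partial_kS,\\
\langle\partial_kS,\partial_lS\rangle=\tfrac43\delta_{kl},\qquad\langle S_k,\partial_lS\rangle=-2\delta_{kl},\qquad\langle S,\partial_lS\rangle=0 .
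\end{gathered}
\label{ids}
\end{equation}
At $x=\pm L$, the functions $S^2-1$, $S'$ and $\partial_kS$ are $O(\Omega^\infty)$.

\begin{lemma}\label{L3}
Prescribe the quantities on the left, with the boundary expressions taken at $x=\pm L$:
\begin{align*}
&A_+\alpha-\textstyle\sum_kc_k\partial_kS,\quad\pm\alpha'+2\alpha,&&\text{subject to }\langle\alpha,\partial_kS\rangle=0\text{ for all }k;\\
&A_-\beta,\quad\pm S\beta'-\Gamma,&&\text{subject to }\langle\beta,S\rangle=0 .
\end{align*}
The first problem has a unique solution $(\alpha,\mathbf c)$, and the second a unique solution $(\beta,\Gamma)$. The solution operators, from the supremum norm to the $C^2$ norm, are $\tO(1)$. The same holds for complex $\ba$ within $\ell^{-N}$ of the real values, if $N$ is large.
\end{lemma}

\emph{Proof.} The operator $-\frac12\partial_x^2+2-3\sech^2x$ has the kernel $\sech^2x$, and the rest of its spectrum lies in $[3/2,\infty)$. The Robin conditions add a nonnegative term to the quadratic form of $A_+$. A partition of unity on the scale $\ell$ then shows that this form is at least $\int\alpha^2$ on real functions orthogonal to all $\partial_kS$. The Lax-Milgram theorem solves the first problem, and passing between norms costs powers of $L$.

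For the second problem, cut the core at the midpoints between solitons. On the $k$th piece, $A_-$ differs by $\tO(\Omega)$ from $-\frac12\partial_x^2-s_k$, whose null solutions are $T_k$ and $(x-a_k)T_k-1$. Hence the initial value problem for $A_-$ across the core has a solution operator of size $\tO(1)$. Since $A_-S=\tO(\Omega^2)$, there are null solutions $Y_1=S+\tO(\Omega^2)$ and $Y_2=\tO(1)$ with unit Wronskian. Thus $SY_2'=1+\tO(\Omega^2)$ at both ends. The two boundary conditions determine $\Gamma$ and the coefficient of $Y_2$, and $\langle\beta,S\rangle=0$ determines the coefficient of $Y_1$.

Complex $\ba$ is a small perturbation of real $\ba$. $\square$

For given $\ba$ we solve
\begin{equation}
\F(w)=\sum_kc_k\partial_kS,\qquad w=S+r+iq,\qquad\langle r,\partial_kS\rangle=\langle q,S\rangle=0
\label{LS}
\end{equation}
on the core, for $(r,q,\mathbf c,\Gamma)$. At each end, the outward derivatives of $|w|$ and $\arg w$ must equal the values $f'(L)$ and $v(L)$ of Lemma~\ref{L1}, with $f_0=|w|-1$. Written out, the equations are
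\begin{align}
A_+r-\sum_kc_k\partial_kS&=-R-\chi S'-(\rho-1)(S^2-1)S-Sq^2+\eps Wq+\cdots,\label{re}\\
A_-q&=-\eps WS+\cdots,\label{im}\\
\pm r'+2r&=\cdots,\qquad\pm Sq'-\Gamma=\cdots\qquad(x=\pm L).\label{bc}
\end{align}
The omitted interior terms are at least quadratic in $(r,q)$, or carry a factor $\chi$, $\rho-1$, $\gamma$ or $\eps r$. The omitted boundary terms are quadratic in $(r,q)$ or are the remainders of Lemma~\ref{L1}, up to $O(\Omega^\infty)$.

On the ball of radius $\Omega^{3/4}$ we have $Y=O(\Omega^{1/2})$, so all the right sides are $\tO(\Omega)$. By Lemma~\ref{L3}, we obtain an analytic map of this ball into a ball of radius $\tO(\Omega)$. By Cauchy's inequality it is a contraction on the half ball. Its fixed point is analytic in $(\ba,\kappa)$, and is real when they are real.

At the fixed point $Y=\tO(\Omega)$, so the right side of Eq.~(\ref{re}) and all the omitted terms are $\tO(\Omega^2)$. Lemma~\ref{L3} then gives
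\begin{equation}
q,\ \Gamma=\tO(\Omega),\qquad r,\ \mathbf c,\ \gamma=\tO(\Omega^2).
\label{sizes}
\end{equation}
Consequently the omitted terms in Eq.~(\ref{re}) are $\tO(\Omega^3)$. We define $\mathbf F=-\frac23\Omega^{-2}\mathbf c$. Every admissible zero of $\mathbf F$ yields an $n$-soliton state.

Conversely, let $u$ be an $n$-soliton state. The identity $\gamma\int|u|^2=\eps\int W|u|^2$ gives $\Gamma=\tO(\Omega)$. The differential equation upgrades the first bound in Eq.~(\ref{class}) to a $C^2$ bound $\tO(\Omega^{1/2})$. By the implicit function theorem, a locally unique adjustment of $\ba$ and of the phase, of size $\tO(\Omega^{1/2})$, enforces the orthogonality conditions. Outside the core, $u$ is the solution of Lemma~\ref{L1}, with $Y=\tO(\Omega^{1/2})$. Thus the right sides of Eqs.~(\ref{re})--(\ref{bc}) are again $\tO(\Omega)$. By Lemma~\ref{L3}, $u$ is the fixed point above, with $\mathbf c=0$. We shall see in Sec.~\ref{equil} that no zero of $\mathbf F$ lies near the boundary of the admissible set.

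The $\PT$ transformation $w(x)\to(-1)^nw^*(-x)$ replaces $\ba$ by the mirror configuration $\hat a_k=-a_{n+1-k}$. By uniqueness,
\begin{equation}
F_{n+1-k}(\hat\ba)=-F_k(\ba),\qquad\Gamma(\hat\ba)=-\Gamma(\ba).
\label{mirror}
\end{equation}
A state is therefore $\PT$-symmetric exactly when $\ba=\hat\ba$, and then $\gamma=0$.

\subsection{The forces on the solitons}

We first compute the current $J=Sq'-S'q$. Equations~(\ref{im}) and~(\ref{bc}) give $J'=2\eps WS^2+\tO(\Omega^2)$ and $J(\pm L)=\pm\Gamma+\tO(\Omega^2)$. Hence
\begin{align}
J(x)&=2\eps\W(x)-\eps\sum_k\int\sgn(x-y)W(y)s_k(y)\,dy+\tO(\Omega^2),\label{J}\\
\Gamma&=-\eps\sum_k\sigma(a_k)+\tO(\Omega^2).\label{Gam}
\end{align}

Now pair Eq.~(\ref{re}) with $\partial_lS$. By Eqs.~(\ref{ids}) and~(\ref{sizes}),
\[
\tfrac43c_l=\langle R,\partial_lS\rangle+\langle\chi S'+(\rho-1)(S^2-1)S,\partial_lS\rangle+\langle Sq^2-\eps Wq,\partial_lS\rangle+\tO(\Omega^3).
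\]
Put $y=x-a_l$, $T=T_l$ and $s=s_l$. Restricting the integrals to $|y|\le\ell/3$ costs $\tO(\Omega^{8/3})$. On that interval $S=\pm T+\tO(\Omega^{4/3})$. We may take the plus sign, since the expressions are unchanged by $w\to-w$. The following three evaluations hold up to $O(\Omega^{2+\delta})$.

\emph{Interaction.} By Eq.~(\ref{R}), the right neighbor contributes
\[
-4e^{-2d_l}\int e^{2y}s^2(1+T)\,dy=-4e^{-2d_l}\int_{-1}^1(1+T)^3\,dT=-2\Omega^2t_l .
\]
The left neighbor contributes $2\Omega^2t_{l-1}$. Here $t_0=t_n=0$.

\emph{Trap.} By Eq.~(\ref{rho}) and an integration by parts, the second pairing is
\[
\int\bigl(-\chi+\tfrac14\rho'\bigr)s^2\,dx=-\tfrac34\Omega^2\int xs^2\,dx=-\Omega^2a_l .
\]

\emph{Gain and loss.} To the required accuracy, $q''=-2sq+2\eps WT$ and $J=Tq'-sq$. Differentiation gives
\[
-(Tq^2-\eps Wq)s=\tfrac14\bigl(q'^2+2sq^2-J^2\bigr)'-\eps WJs .
\]
The differentiated expression is $\tO(\Omega^{8/3})$ at $|y|=\ell/3$. The third pairing is therefore $-\eps\int WJs_l$, into which we insert Eq.~(\ref{J}). The term $k=l$ of the sum vanishes by antisymmetry. Each other term is $O(\eps^2e^{-c(|a_k|+|a_l|)})=O(\Omega^{2+\delta})$, since two solitons cannot both be near the origin. What remains is
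\[
-2\eps^2\int W\W s_l\,dx=2\eps^2g(a_l).
\]

Adding the three contributions, we arrive at
\begin{equation}
F_l=\tfrac12a_l+t_l-t_{l-1}-\kappa^2g(a_l)+O(\Omega^\delta)=\partial_l\U+O(\Omega^\delta).
\label{force}
\end{equation}
The calculation is uniform on the complex neighborhood of the parameters, so Eq.~(\ref{force}) may be differentiated.

\subsection{Equilibria of the chain}\label{equil}

Pin the $j$th soliton at $a_j=a$ with $|a|\le\sqrt\ell$, and minimize $\U_0$ over the other positions. The equilibrium equations are
\[
d_k=\ell+\tfrac12\ln(8/t_k),\qquad t_k=\tfrac12\sum_{l>k}a_l\quad(k\ge j),\qquad t_k=-\tfrac12\sum_{l\le k}a_l\quad(k<j).
\]
On the box $|d_k-\ell|\le\ln\ell$, these expressions for $t_k$ lie between $c\ell$ and $C\ell$. So the first equation maps the box into itself and has a fixed point there, which by convexity is the minimizer. Implicit differentiation shows that every $a$-derivative of $d_k$ is $O(1/\ell)$.

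Let $P_j(a)=\frac12\sum_ka_k$ at this minimizer. It is the derivative of the pinned minimum of $\U_0$, and
\begin{equation}
P_j=\tfrac n2\,[a+(m-j)\ell]+O(\ln\ell),\qquad P_j'=\tfrac n2+O(1/\ell),\qquad P_j'',\,P_j'''=O(1/\ell).
\label{P}
\end{equation}
The same argument, with $\sum_ka_k=0$ in place of the pinning, shows that $\ba^0$ is mirror symmetric, with $d_k=\ell+O(\ln\ell)$ and $c\ell\le t_k\le C\ell$.

A zero of $\mathbf F$ has at most one soliton in $|x|\le\sqrt\ell$, so there are two cases.

Suppose first that it has none. Then $\nabla\U_0=o(1)$ by Eq.~(\ref{force}), and convexity gives $\ba=\ba^0+o(1)$. This is impossible for odd $n$, because $a^0_m=0$. For even $n$, all $|a^0_k|\ge\ell/3$, so $\mathbf F=\nabla\U_0+O(\Omega^\delta)$ in $C^1$ on the unit ball about $\ba^0$. There is then exactly one zero in that ball, at $\ba^0+O(\Omega^\delta)$. It is symmetric by Eq.~(\ref{mirror}).

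Suppose next that $|a_j|\le\sqrt\ell$. Then $\kappa^2g(a_k)=O(\Omega^\delta)$ for $k\ne j$. By convexity and the implicit function theorem, the equations $F_k=0$ for $k\ne j$ determine the other positions uniquely. They agree with the pinned minimizer up to $O(\Omega^\delta)$, together with derivatives. The remaining equation is $\sum_kF_k=0$, that is,
\begin{equation}
\Psi_j(a,\kappa):=\kappa^2g(a)-P_j(a)+O(\Omega^\delta)=0 .
\label{Psi}
\end{equation}
For odd $n$, Eq.~(\ref{mirror}) shows that $\Psi_m$ is odd in $a$. Its zero $a=0$ is the only symmetric state, and again it lies at $\ba^0+O(\Omega^\delta)$.

In both cases the zeros lie well inside the admissible set. This completes the proof of Theorem~\ref{T1}.

\section{Linear spectrum and the symmetry-breaking instability}\label{bdg}

Let $w$ be the symmetric state. The Bogoliubov-de Gennes problem is $\F'(w)\phi=i\lambda\phi$, with $\phi\in L^2(\rho\,dx)$. We first reduce it to the core, and then to a finite matrix.

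\subsection{Reduction to a matrix}

Since $\gamma=0$, we have $|v|\le C\eps e^{-\nu x}$ for $x\ge3L/4$. Equation~(\ref{outer}) also holds with any $x_0\in[3L/4,L]$ in place of $L$. It gives
\[
\sup_{x\ge x_0+1}|f|\le\tfrac12\sup_{x\ge x_0}|f|+O(\Omega^\infty).
\]
Iterating, we see that on each half of the outer cloud $w$ is a constant of unit modulus, up to $O(\Omega^\infty)$. Write $\phi=w(\pm L)(\hat\alpha+i\hat\beta)$ there. By Lemma~\ref{L2}, the outer problem is equivalent to the following conditions at $x=\pm L$, whose coefficients are analytic in $z$:
\begin{align}
\pm\hat\alpha'+2\hat\alpha+\tO(\Omega)\hat\alpha+\tO(\Omega)\hat\beta&=0,\label{b1}\\
\pm\hat\beta'+[\Omega z^2M+O(\Omega^\infty)]\hat\beta+\tO(\Omega)\hat\alpha&=0.\label{b2}
\end{align}

Any $\phi$ on the core has a unique decomposition
\[
\phi=\sum_kZ_k\,\partial_kw+i\theta w+\psi,\qquad\psi=\alpha+i\beta,\qquad\langle\alpha,\partial_kS\rangle=\langle\beta,S\rangle=0,
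\]
where $\partial_kw$ is the derivative of the family~(\ref{LS}). Given $(\mathbf Z,\theta)$, we solve the relaxed problem
\[
(\F'(w)-i\lambda)\phi=\sum_l\xi_l\,\partial_lS,
\]
with Eq.~(\ref{b1}), and with the left side of Eq.~(\ref{b2}) equal to the same unknown $\Lambda$ at both ends. The two components of $(\F'(w)-i\lambda)\psi$ are
\begin{equation}
\begin{aligned}
&A_+\alpha+(2Sq-\eps W+\lambda)\beta+\tO(\Omega^2)\|\alpha\|+\tO(\Omega^3)\|\beta\|,\\
&A_-\beta+\tO(\Omega)\|\alpha\|+\tO(\Omega^2)\|\beta\|,
\end{aligned}
\label{blocks}
\end{equation}
in $C^1$ norms. So the relaxed problem is a $\tO(\Omega)$ perturbation of Lemma~\ref{L3}, and it has a unique solution $(\psi,\boldsymbol\xi,\Lambda)$. This defines an analytic $(n+1)\times(n+1)$ matrix
\[
\mathbf D(z):(\mathbf Z,\theta)\mapsto\bigl(-\tfrac23\Omega^{-2}\boldsymbol\xi,\ \Lambda/\Omega\bigr).
\]
The eigenvalues in the window are exactly the zeros of $\det\mathbf D$.

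\emph{The phase column.} Take $\mathbf Z=0$ and $\theta=1$. Gauge invariance gives $(\F'-i\lambda)(iw)=\lambda w$. The function $iw$ contributes $\Omega z^2M+O(\Omega^\infty)$ to Eq.~(\ref{b2}) at both ends. Lemma~\ref{L3} first gives $\psi=\tO(\Omega)$. Its second problem then gives
\[
\beta=\tO(\Omega^2),\qquad\Lambda=\Omega z^2M+\tO(\Omega^2).
\]
The real equation becomes $A_+\alpha=\sum_l\xi_l\partial_lS-\lambda S+\tO(\Omega^3)$. Pairing it with $\partial_lS$ and using Eq.~(\ref{ids}), we get $\boldsymbol\xi=\tO(\Omega^3)$.

\emph{The position columns.} Take $\mathbf Z=\mathbf e_k$ and $\theta=0$. Differentiating Eq.~(\ref{LS}) at a point where $\mathbf c=0$ gives
\[
\F'(w)\partial_kw=i(\partial_k\gamma)w+\sum_l(\partial_kc_l)\,\partial_lS .
\]
Lemma~\ref{L3} gives $\psi,\Lambda=\tO(\Omega)$, and its first problem then gives $\alpha,\boldsymbol\xi=\tO(\Omega^2)$. Up to $\tO(\Omega^2)$, the imaginary equation is $A_-\beta=\lambda\partial_kS$, with $\pm S\beta'=\Lambda-\partial_k\Gamma$ at $\pm L$. By Eq.~(\ref{ids}),
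\[
\beta=\lambda(S_k-b_kS)+\tO(\Omega^2),\qquad b_k=\langle S_k,S\rangle/\langle S,S\rangle=O(1).
\]
Pairing the real equation with $\partial_lS$ gives
\[
\tfrac43(\xi_l-\partial_kc_l)=\lambda\bigl\langle(2Sq-\eps W+\lambda)(S_k-b_kS)+\partial_kq,\ \partial_lS\bigr\rangle+\tO(\Omega^3).
\]
Equation~(\ref{im}) shows that $(2Sq-\eps W)S=A_+q+\tO(\Omega^2)$, so
\begin{equation}
\langle(2Sq-\eps W)S,\partial_lS\rangle=\tO(\Omega^2).
\label{gauge}
\end{equation}
The term with $b_k$ therefore drops out, and
\begin{equation}
\tfrac43(\xi_l-\partial_kc_l)=-2\lambda^2\delta_{lk}+\lambda N_{lk}+\tO(\Omega^3),\qquad N_{lk}=\langle(2Sq-\eps W)S_k+\partial_kq,\partial_lS\rangle .
\label{Nlk}
\end{equation}

We now evaluate $N_{lk}$, up to errors $\tO(\Omega^2)$. Use $\partial_lS=A_-S_l$ and integrate by parts. The boundary terms cancel, because $S_l=\pm S$ and $Sq'=\pm\Gamma$ at $\pm L$. Hence
\[
\langle q,\partial_lS\rangle=-\eps\langle WS,S_l\rangle=-\eps\int WT_l\,dx+\eps\sum_{k\ne l}\sgn(k-l)\,\sigma(a_k).
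\]
This holds for all nearby $\ba$, and so it may be differentiated. For $k\ne l$, the function $\partial_k\partial_lS$ is negligible and $S_k\partial_lS=\pm S\partial_lS$. By Eq.~(\ref{gauge}),
\[
N_{lk}=\partial_k\langle q,\partial_lS\rangle=\eps\sgn(k-l)\,\sigma'(a_k).
\]
For $k=l$, we use $2SS_l\,\partial_lS=2T_l\,\partial_lS=\partial_l^2S$ and find
\[
N_{ll}=\partial_l\langle q,\partial_lS\rangle+\eps\sigma(a_l)=2\eps\sigma(a_l).
\]

With $B_{lk}=\sigma(a_k)\delta_{lk}+\frac12\sgn(k-l)\sigma'(a_k)$, we have shown that
\begin{equation}
\mathbf D(z)=\begin{pmatrix}z^2-\kappa z\mathbf B+\nabla^2\U+O(\Omega^\delta)&\tO(\Omega)\\ \tO(1)&z^2M(z)+\tO(\Omega)\end{pmatrix}.
\label{D}
\end{equation}

\subsection{The anomalous mode}

At the symmetric state, every soliton other than a central one has $|a_k|\ge\ell/3$. Up to $O(\Omega^\delta)$, the Hessian $\nabla^2\U$ is therefore $\mathbf H=\mathbf H_0$ for even $n$, and $\mathbf H=\mathbf H_0-K\kappa^2\mathbf e_m\mathbf e_m^T$ for odd $n$. Here
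\[
\mathbf H_0=\tfrac12+2\sum_kt_k(\mathbf e_{k+1}-\mathbf e_k)(\mathbf e_{k+1}-\mathbf e_k)^T .
\]
To the same accuracy, $\mathbf B=0$ for even $n$. For odd $n$, $\mathbf B$ reduces to the single column $B_{lm}=\frac12\sgn(m-l)\sigma'(0)$, since $\sigma(0)=0$.

This column is odd under the reversal $l\to n+1-l$, and odd vectors have zero $m$th entry. Since $\mathbf H$ commutes with the reversal, the matrix $z^2-\kappa z\mathbf B+\mathbf H$ is block triangular, and $\mathbf B$ does not affect its determinant. Thus
\begin{equation}
\det\mathbf D/M=z^2\det(z^2+\mathbf H)+O(\Omega^\delta).
\label{det}
\end{equation}

The $\PT$ symmetry conjugates $\mathbf D(z)$ to $\mathbf D(-z)$ by a signed permutation, so $\det\mathbf D$ is even. It is real for real $z$, and it vanishes at $z=0$ because of the gauge mode $iw$. Hence $\Delta=\det\mathbf D/(z^2M)$ is analytic. Dividing Eq.~(\ref{det}) by $z^2$ on the boundary of the window and applying the maximum principle, we get $\Delta=\det(z^2+\mathbf H)+O(\Omega^\delta)$ throughout the window.

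The lowest eigenvalue of $\mathbf H$ is $h(\kappa)$, and $-K\ell^2\le h\le1/2$. The others are at least $c\ell$, because $t_k\ge c\ell$ implies $\mathbf H\ge c\ell$ on any one hyperplane $Z_k=0$ (take $k=m$ for odd $n$). Their factors in $\det(z^2+\mathbf H)$ have modulus at least $1$ in the window. Dividing $\Delta$ by them leaves $z^2+h+O(\Omega^\delta)$.

On the boundary of the window $|z^2+h|\ge c$, since $1/\sqrt2<0.9$. By Rouch\'e's theorem, $\Delta$ has exactly two zeros, counted with multiplicity. This pair is invariant under both $z\to-z$ and $z\to z^*$. So $z^2$ is real, and Eq.~(\ref{lam}) follows.

For odd $n$, $h$ is a concave function of $\kappa^2$. At $\kappa=0$ it equals $1/2$, with eigenvector $(1,\dots,1)$, and its slope is $-K/n$. Its slope is therefore at most $-K/n$ everywhere. The gap $c\ell$ makes the second-order correction $O(1/\ell)$ for bounded $\kappa$. Finally, $h$ vanishes when
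\begin{equation}
K\kappa_n^2=1/(\mathbf H_0^{-1})_{mm}=P_m'(0)=\tfrac n2+O(1/\ell),
\label{thr}
\end{equation}
since both middle expressions are the second derivative of the pinned minimum of $\U_0$. For $n=1$ we have $\mathbf H_0=1/2$ exactly. This proves Theorem~\ref{T2}.

Equation~(\ref{thr}) retains all the logarithmic corrections. For $n=3$, for example, it gives $K\kappa_3^2=\frac12+2d/(2d+1)$, where $de^{2d}=16/\Omega^2$.

\section{Ghost states and their bifurcations}\label{ghosts}

By Sec.~\ref{equil}, the asymmetric states are the zeros of the scalar functions $\Psi_j$ on $|a|\le\sqrt\ell$, other than $a=0$ for $j=m$. We now count them, assuming (H).

\subsection{The pitchfork}

Let $n$ be odd and put $Q=\Psi_m/a$, which is smooth and even in $a$. By Eqs.~(\ref{P}) and~(\ref{Psi}), for $a\ge0$,
\[
Q=\kappa^2\frac{g(a)}a-\frac n2+O(1/\ell),\qquad\partial_aQ=\kappa^2\Bigl(\frac{g(a)}a\Bigr)'+O\Bigl(\frac{\min(a,1)}\ell\Bigr).
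\]
Condition (H) gives $[\ln(g/a)]'\le-c\min(a,1)$. At a zero of $Q$ we have $\kappa^2g/a=n/2+o(1)$. So $\partial_aQ<0$ at every zero with $a>0$, and $\partial_a^2Q<0$ at a zero with $a=0$. In addition, $Q(\sqrt\ell,\kappa)<0$. Hence $Q$ has exactly one positive zero if $Q(0,\kappa)>0$, and none otherwise.

Now $Q(0,\kappa)=K\kappa^2-P_m'(0)+O(\Omega^\delta)$, and this may be differentiated in $\kappa$. By Eq.~(\ref{thr}), it changes sign exactly once, transversally, at $\kappa_n+O(\Omega^\delta)$. This is the supercritical pitchfork of part (i).

\subsection{The saddle-node cascade}

Let $j<m$; the indices $j>m$ give the mirror images. Put $p_j=n(n+1-2j)/4$. By Eq.~(\ref{P}), $P_j=p_j\ell\,[1+o(1)]$. Thus $\Psi_j<0$ for $a\le0$ and at $a=\sqrt\ell$. Also $\Psi_j<0$ everywhere unless $\kappa^2\ge c\ell$. At any zero,
\[
\kappa^2g(a)=p_j\ell\,[1+o(1)],\qquad\partial_\kappa\Psi_j>0,\qquad\partial_a\Psi_j=p_j\ell\,[1+o(1)]\,\frac{g'(a)}{g(a)}+O(1).
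\]

Fix a closed interval $I$ about $a_*$ on which $g''<0$. For $\kappa^2\ge c\ell$, the function $\Psi_j$ is strictly concave on $I$. Outside $I$, condition (H) gives $|g'/g|\ge c$. So every zero to the left of $I$ is a simple upward crossing, and every zero to the right of $I$ is a simple downward crossing.

If $\Psi_j$ were negative between two consecutive zeros, both would lie in $I$, contradicting concavity. If there were three consecutive zeros, the middle one would then be a local minimum. It would lie in $I$, again contradicting concavity. So there are at most two zeros.

Since $\partial_\kappa\Psi_j>0$ at zeros, $\max_a\Psi_j$ changes sign exactly once as $\kappa$ increases to $\ell$. At that value the zero is multiple, so it lies in $I$, where $\partial_a^2\Psi_j<0$. This is a nondegenerate saddle-node bifurcation. On $I$ we have $P_j=p_j\ell+O(\ln\ell)$, which gives Eq.~(\ref{fold}) and proves part (ii).

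The mechanism is simple. The gain/loss barrier holds the $j$th soliton on one side against the trap force on the whole chain. That force is of order $\ell$ unless the soliton is the central one.

For even $n$ there are $n/2$ values of $j$, and for odd $n$ there are $(n-1)/2$ values together with the pitchfork. In both cases the final count is $2n$.

\subsection{Growth rates}

It remains to see that all these states have $\gamma\ne0$. By symmetry take $a=a_j>0$. Since $xW\ge0$ and $W\not\equiv0$,
\[
\sigma(a)=\int_0^\infty W\,[\sech^2(x-a)-\sech^2(x+a)]\,dx\ge c\min(a,1)\,e^{-2a}.
\]
On every branch $\kappa\ge c$, so Eq.~(\ref{Gam}) gives $\Gamma=-\eps\,[\sigma(a)+O(\Omega^\delta)]$.

On the saddle-node branches $g(a)\ge c/\ell$, so that $c/\ell\le a\le C\ln\ell$. On the pitchfork branch $g(a)/a\ge c/\ell^2$, so again $a\le C\ln\ell$. In the latter case the error is odd in $a$ by Eq.~(\ref{mirror}), and hence is $O(\Omega^\delta a)$. In both cases the error is $o(\sigma(a))$, and Eq.~(\ref{I1}) yields Eq.~(\ref{gam}).

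A ghost thus grows precisely when its innermost soliton lies on the lossy side. Mirror images have opposite $\gamma$, so half of the ghosts grow.

\subsection{The Gaussian profile}

For the profile~(\ref{gauss}), $\W^2=\mu e^{-x^2/\mu}$. The Fourier transform of $\sech^2x$ is
\[
\frac{\pi k}{\sinh(\pi k/2)}=2\prod_{j\ge1}\Bigl(1+\frac{k^2}{4j^2}\Bigr)^{-1}.
\]
We use two classical consequences of this product.

First, each factor equals $\int_0^\infty e^{-t}e^{-tk^2/4j^2}dt$, so $\sech^2x$ is a mixture of centered Gaussians~\cite{andrews}. Hence $G(a)=\int e^{-ta^2}d\varpi(t)$ for a positive measure $\varpi$ on $(0,1/\mu]$. Then $g/a=2\int te^{-ta^2}d\varpi$, which gives $(g/a)'<0$ for $a>0$ and $g'''(0)<0$.

Second, by Rolle's theorem applied to each factor, convolution with $\sech^2x$ does not increase the number of sign changes~\cite{schoenberg}. For real $b_0,b_1$, the function $G''-b_1G'-b_0G$ is the convolution of $\sech^2x$ with a Gaussian times a quadratic polynomial. It therefore has at most two sign changes.

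By dominated convergence, $e^{2a}G^{(i)}(a)\to2(-2)^i\int\W^2e^{2x}dx$ as $a\to\infty$. So $g'/g\to-2$, and $G''>0$ for large $|a|$. As $G''(0)=-K<0$, the function $G''$ changes sign exactly once on each half-line.

Suppose that $G''$ had a multiple zero at some $a_0>0$. There $(G'/G)'=-(G'/G)^2\ne0$, so $y=G'/G$ is a local coordinate, in which $G''/G$ vanishes to at least second order. A suitable line $b_1y+b_0$ with small coefficients would then cross $G''/G$ twice near $a_0$. Together with the sign change on $a<0$, this would give three sign changes, which is impossible. Hence $g'=-G''$ has a single positive zero, and it is simple. This verifies (H) and completes the proof of Theorem~\ref{T3}.

\section{Conclusions.}\label{concl}

We have proved the symmetry-breaking scenario proposed in Refs.~\cite{short,long} in the weak-trap regime, for every number of solitons. The instability occurs for all localized odd profiles with gain on one side and loss on the other. Its threshold is given by the integral~(\ref{K}) and grows like $\sqrt n$, because the central soliton has to carry the whole chain with it. Under the shape condition (H), the pitchfork accounts for only two of the $2n$ ghosts of an odd state, and for none of the ghosts of an even state. The others appear in the cascade~(\ref{fold}) and stay detached from the true stationary branch.

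Several questions remain open. Theorem~\ref{T2} concerns the spectrum below the dipole frequency. It does not assert full stability below threshold, and oscillatory instabilities of multi-soliton states were observed in Ref.~\cite{long}. We have shown that the instability and the pitchfork occur within $O(\Omega^{1+\delta})$ of each other in $\eps$. The double-well results of Ref.~\cite{haag} suggest that they separate at higher order. Our count covers the states defined by Eq.~(\ref{class}) with $\eps\le\Omega\ln(1/\Omega)$, and it would be useful to continue the ghost branches to gain/loss of order one. It would also be interesting to determine which of the $n$ growing ghosts are shadowed by the time-dependent problem, and to carry out the corresponding reduction for vortices.

\end{document}
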